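\documentclass[12pt]{article}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\n}{\noindent}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Hy}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\bh}{\mathfrak B}

\begin{document}
\title{On the homology of the moduli space \\ of unordered points on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the integral homology of the coarse moduli space $\M_{0,n+1}/\Sigma_n$ for every $n$, and that of $\M_{0,n}/\Sigma_n$ for every odd $n$. For even $n$ the latter is the moduli space of hyperelliptic curves, and we determine its homology with $\Z[1/2]$ coefficients. In positive degrees all these groups are sums of cyclic groups of prime order, with multiplicities given by a closed formula. The proof assembles the orbit space of a circle action from Borel constructions on configuration spaces of the plane, the sphere and the annulus.
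\end{abstract}

\section{Introduction}

Let $\M_{0,n}$ denote the moduli space of $n$ distinct ordered points on the Riemann sphere. The symmetric group $\Sigma_n$ acts by relabelling, and we consider the orbit spaces
$$ X_n=\M_{0,n}/\Sigma_n \quad (n\geq 3), \qquad\qquad Q_n=\M_{0,n+1}/\Sigma_n \quad (n\geq 2). $$
These affine varieties classify, respectively, binary forms of degree $n$ with distinct roots, and square-free polynomials of degree $n$ up to scalars and affine substitutions. In particular $X_{2g+2}$ is the coarse moduli space $\Hy_g$ of hyperelliptic curves of genus $g$, and $Q_{2g+1}$ is that of hyperelliptic curves with a marked Weierstrass point.

Both families are rationally acyclic, so their reduced homology is all torsion. The corresponding orbifolds have the homology of mapping class groups of punctured spheres, which was studied by Cohen \cite{Co93} and by B\"odigheimer, Cohen and Peim \cite{BCP}. This gives the $p$-torsion of the coarse space when no point has an automorphism of order $p$. That condition fails for $Q_n$ when $p$ divides $n(n-1)$, and for $X_n$ when $p$ divides $n(n-1)(n-2)$.

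At these primes little seems to be known. Igusa's description \cite{Ig} of $X_6=\M_2$ as a quotient of $\C^3$ by a cyclic group shows that it is contractible. Rossi \cite{Ro} proved that $Q_n$ is simply connected and that $Q_p$ has no $p$-torsion. He also computed the homology for small $n$, finding that $Q_n$ is contractible for $n\leq 5$ while $Q_6$ is not. For the moduli space of rational maps, Bergeron, Filom and Nariman \cite{BFN} found torsion in a similar setting.\\

In this paper we compute $H_*(Q_n;\Z)$ for all $n$, and $H_*(X_n;\Z)$ except for the $2$-torsion when $n$ is even. Fix a prime $p$, and define polynomials $r_w$ and $\rho_n$ in $t$ by
$$ R(s,t)=\sum_{w\geq 0} r_w s^w=\prod_{i\geq 1}\frac{1+s^{2p^i}t^{2p^i-1}}{1-s^{2p^i}t^{2p^i-2}}, \qquad \rho_n=\frac{r_1+\dots+r_n}{1+t}. $$
Note that $r_w=0$ unless $2p$ divides $w$. Let $\epsilon$ be a symbol with $\epsilon^2=1$, and put
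\begin{equation}\label{E:b}
b_m=\sum_{\substack{w\geq 0,\ i\geq 1\\ w+i<m}} \epsilon^{\lfloor i/2\rfloor}\,t^i\, r_w \;+\;\begin{cases} 0 & \text{if } p\mid m,\\ (1+t)\rho_m & \text{if } p\nmid m.\end{cases}
\end{equation}
If $p^a$ is the exact power of $p$ dividing $N$ and $a\geq 1$, put
\begin{equation}\label{E:tau}
\tau_N=\tau_N^++\epsilon\,\tau_N^-=\frac{\epsilon t^2\,(b_{N/p}+\dots+b_{N/p^a}-\rho_{N-1})-t\rho_N}{1-\epsilon t^2}.
\end{equation}
We show that, for $i>0$, the $p$-primary part of $H_i$ is an $\F_p$-vector space whose dimension is the coefficient of $t^i$ in the following table:
\begin{equation}\label{E:table}
\begin{array}{c|l|l}
Q_n & p \text{ divides } N\in\{n,n-1\} & \tau_N^++\tau_N^-\\
Q_n & p\nmid n(n-1) & \rho_n\\ \hline
X_n & p \text{ divides } N=n-1 & \tau_N^++\tau_N^-\\
X_n & p \text{ is odd and divides } N\in\{n,n-2\} & \tau_N^+\\
X_n & p\nmid n(n-1)(n-2) & \rho_n
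\end{array}
\end{equation}
The two lines containing $\rho_n$ are statements about mapping class groups and are included for completeness. The missing case, $p=2$ with $n$ even, involves non-cyclic $2$-groups of automorphisms, and we do not settle it.

It follows that, for an odd prime $p$, the homology of $\Hy_g$ has $p$-torsion if and only if $p\leq g+1$, with the two exceptions $p=3$, $g=2,3$. Moreover $H_4(\Hy_g;\Z)\neq 0$ for every $g\geq 4$, and the number of generators of this group is unbounded.\\

Section 2 expresses the moduli spaces through circle actions on configuration spaces. Section 3 rebuilds the orbit space of a circle action from Borel constructions on its fixed sets. The main theorem is proved in section 4, using three results on configuration spaces whose proofs occupy section 5. Section 6 lists the groups in some particular cases.

\section{Configuration spaces and moduli spaces}

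For a manifold $M$ let $C_n(M)$ be the space of subsets of $M$ with $n$ elements. Then $Q_n$ is the quotient of $C_n(\C)$ by the affine group, and $X_n$ is the quotient of $C_n(S^2)$ by $PGL_2(\C)$. Let $T\subset SO(3)$ be the circle of rotations of $S^2=\C\cup\{\infty\}$ fixing $0$ and $\infty$. Together with the half turn $\varphi(z)=1/z$ it generates a copy of $O(2)$.

Cohomology has coefficients in $\F_p$ unless others are shown. We write $Z_{hG}=EG\times_G Z$ and $H^*_G(Z)=H^*(Z_{hG})$. All our actions of compact Lie groups are algebraic, so the spaces have the equivariant homotopy type of finite $G$-CW complexes.

\begin{lemma}\label{L:compact}
The maps $C_n(\C)/T\to Q_n$ and $C_n(S^2)/SO(3)\to X_n$ are homotopy equivalences.
\end{lemma}

\n{\em Proof:} Translating and scaling retracts $C_n(\C)$ equivariantly onto the configurations with $\sum z_i=0$ and $\sum|z_i|^2=1$, and their quotient by $T$ is $Q_n$. For $n\geq 3$ the action of $PGL_2(\C)$ on $C_n(S^2)$ is proper. By Abels' theorem \cite{Ab} we have $C_n(S^2)=PGL_2(\C)\times_{SO(3)}S$ for an $SO(3)$-invariant subspace $S$. This subspace is an equivariant deformation retract, and $S/SO(3)=X_n$. $\square$\\

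\begin{lemma}\label{L:orbits}
\begin{enumerate}
\item Let $(Z,Z_0)$ be a $G$-CW pair whose isotropy groups outside $Z_0$ are finite of order prime to $p$. Then $H^*(Z/G,Z_0/G)\cong H^*_G(Z,Z_0)$.
\item Let $p$ be odd and let $SO(3)$ act on $Z$ with finite isotropy groups. Then $H^*(Z/SO(3))$ is the $\varphi$-invariant part of $H^*(Z/T)$. The same holds for pairs.
\end{enumerate}
\end{lemma}

\n{\em Proof:} By induction on equivariant cells it suffices to consider a single orbit, with isotropy group $\Gamma$. In the first case $B\Gamma$ is mod $p$ acyclic. In the second case the quotient of the orbit by $T$ is the sphere $S^2/\Gamma$. On it $\varphi$ is induced by the antipodal map, so it reverses the orientation. $\square$\\

\n{\bf Example:} Let $A_m=C_m(\C-0)$ be the configuration space of the annulus, and let $P_m\subset A_m$ be the circle of regular $m$-gons inscribed in the unit circle. A configuration in $S^2$ fixed by $\Z/k\subset T$ consists of the $k$-th roots of an element of some $A_m$, together with a subset of $\{0,\infty\}$. So each component of the fixed set is a copy of $A_m$. The group $O(2)/(\Z/k)\cong O(2)$ acts on it in the standard way whenever $\varphi$ preserves the component.

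\section{The telescope of a circle action}

Write $H^*(BT)=\F_p[u]$, with $u$ of degree $2$. If $A$ is a $T$-space or a pair of $T$-spaces, the action induces a differential $\Delta:H^q(A)\to H^{q-1}(A)$. It is the composite of the fibre integration $\int:H^q(A)\to H^{q-1}_T(A)$ with restriction to $A$. In the Serre spectral sequence of $A_{hT}\to BT$ one has $d_2y=\pm u\,\Delta y$. By the Gysin sequence, the kernel of $H^*_T(A)\to H^*(A)$ is $uH^*_T(A)$.

Let $\beta$ be the Bockstein, and write $\bh(K)$ for the homology of a complex $(K,\beta)$. Recall that $\bh$ vanishes on the cohomology of a pair of finite type exactly when its $\Z_{(p)}$-homology is killed by $p$.

We denote by $A'$ the space $A$ with $T$ acting through the $p$-th power map. There is a natural map $\pi:A'_{hT}\to A_{hT}$ which is the identity on fibres and satisfies $\pi^*u=0$.

\begin{lemma}\label{L:power}
\begin{enumerate}
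\item The sequence $0\to H^{*-2}_T(A')\xrightarrow{u}H^*_T(A')\to H^*(A)\to 0$ is exact.
\item If $h\in H^*_T(A)$ and $\pi^*h$ is divisible by $u$, then $h$ is divisible by $u$, and so $\pi^*h=0$.
\item Let $\partial:\bh(H^*(A))\to\bh(H^*_T(A'))$ be the connecting map of the sequence in 1. If $y$ is the reduction of a $\Z_{(p)}$-class, then $\partial[y]$ restricts to $\pm[\Delta y]$ on $A$.
\end{enumerate}
\end{lemma}

\n{\em Proof:} The map $\pi$ is covered by a map of circle bundles of degree $p$ on the fibres. Hence, with any coefficients, fibre integration for $A'$ equals $p\,\pi^*\!\int$. This vanishes mod $p$, which gives 1. In 2 the hypothesis implies that $h$ restricts to zero on $A$.

For 3, the $\Z_{(p)}$-cochains of $A$ are equivalent to the cone of multiplication by $u$ on the cochains of $A'_{hT}$. A lift of $y$ is represented by a pair $(c,c')$ with $dc=uc'$, where $c'$ represents its fibre integral. After adding a coboundary we may take $c'=pc''$, with $c''$ representing $\pi^*\!\int y$. Then $c$ is a mod $p$ cocycle extending $y$, its Bockstein is $uc''$, and $c''$ restricts to $\Delta y$. $\square$\\

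Now let $(Z,O)$ be a finite $T$-CW pair, and suppose that $\Z/p^{a+1}$ has no fixed points. Let $(Z_j,O_j)$ be the pair fixed by $\Z/p^j$, regarded as a $T$-pair through $T\cong T/(\Z/p^j)$. The fixed set of $\Z/p$ in $Z_{j-1}$ is $Z_j'$, and we call its inclusion $\iota$. Put
$$ K_j=H^*_T(Z_j,O_j),\qquad K_j'=H^*_T(Z'_j,O'_j). $$
The next statement is an iteration of a standard argument in Smith theory, see \cite{Br}.

\begin{theorem}\label{T:telescope}
The map $\iota^*:K_{j-1}\to K_j'$ has finite dimensional kernel and cokernel. There is a long exact sequence
$$ \cdots\to H^*(Z/T,O/T)\to\bigoplus_{j=0}^aK_j\xrightarrow{\ \delta\ }\bigoplus_{j=1}^aK_j'\to H^{*+1}(Z/T,O/T)\to\cdots $$
in which $\delta(h_0,\dots,h_a)$ has components $\iota^*h_{j-1}-\pi^*h_j$. The sequence commutes up to sign with $\beta$. It commutes with $\varphi$ if the action extends to $O(2)$.
\end{theorem}

\n{\em Proof:} By Lemma \ref{L:orbits} we have $H^*_T(Z_{j-1},Z_j')\cong H^*(Z_{j-1}/T,Z_j/T)$, and likewise for $O$. These groups are finite dimensional, which proves the first assertion. By descending induction on $j$, the same isomorphisms show that $Z/T$ has the mod $p$ cohomology of the homotopy colimit of
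$$ (Z_0)_{hT}\xleftarrow{\iota}(Z_1')_{hT}\xrightarrow{\pi}(Z_1)_{hT}\xleftarrow{\iota}\cdots\xrightarrow{\pi}(Z_a)_{hT}. $$
The same holds for $O$, and we take the relative Mayer--Vietoris sequence. $\square$\\

\n{\bf Remark:} We shall use twice a simple fact about an exact couple $D\xrightarrow{i}D\xrightarrow{j}E\xrightarrow{k}D$ in which $D$ is bounded below and $i$ has positive degree. {\em If $(E,jk)$ is acyclic, then $j$ is injective with image $jk(E)$.} Indeed, the derived couple shows that $i$ maps $iD$ onto itself. So $iD=0$, which makes $j$ injective and $k$ surjective.

\section{The $p$-torsion of $Q_n$ and $X_n$}

\begin{theorem}\label{T:main}
In each of the five cases of table (\ref{E:table}), the reduced homology with $\Z_{(p)}$ coefficients is killed by $p$. Its dimension over $\F_p$ in degree $i$ is the coefficient of $t^i$ in the series shown.
\end{theorem}

\n{\em Proof:} Let $(Z,G)$ be $(C_n(\C),T)$ or $(C_n(S^2),SO(3))$, and put $d=\dim G$. By Lemma \ref{L:compact} we have to compute the homology of $Z/G$. When $\varphi$ acts and $p$ is odd, our Poincar\'e series count the classes of eigenvalue $-1$ with a factor $\epsilon$. For the plane we set $\epsilon=1$. We abbreviate
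$$ \chi_m=(1+t)(\rho_m+\epsilon t\rho_{m-1})\ \text{ if } p\mid m,\qquad \chi_m=0\ \text{ if } p\nmid m. $$

Steps 1 to 4 treat the first and fourth lines of the table. Let $O$ be the $G$-orbit of the configuration formed by the $N$-th roots of unity, together with $0$ if $N=n-1$, and with $0$ and $\infty$ if $N=n-2$. By the example in section 2,
$$ (Z_j,O_j)=(A_{N/p^j},P_{N/p^j})\quad\text{for } 1\leq j\leq a,\qquad Z_{a+1}=\emptyset. $$
By Lemma \ref{L:orbits}, the reduced cohomology of $Z/G$ is $H^*(Z/T,O/T)$ for the plane, and its $\varphi$-invariant part for the sphere.\\

\n{\bf Step 1: The Serre spectral sequences.} By Theorem \ref{T:telescope} and Lemma \ref{L:power}, the rank of $K_0$ over $\F_p[u]$ is $\dim H^*(Z_1,O_1)$. By Theorems \ref{T:plane} and \ref{T:annulus} this equals $\dim H^*(Z,O)$. So the Serre spectral sequence for $K_0$ collapses at $E_2$. Thus $K_0$ is free over $\F_p[u]$, with $K_0/uK_0=H^*(Z,O)$.

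Let $j\geq 1$, and put $m=N/p^j$, $H=H^*(A_m,P_m)$ and $H_\Delta=\ker\Delta/\Delta H$. The $E_3$-term for $K_j$ has $\ker\Delta$ in column $0$ and a copy of $H_\Delta$ in each positive even column. By Theorem \ref{T:annulus} its rank $\dim H_\Delta$ is $\dim H^*(Z_{j+1},O_{j+1})$, which is the rank of $K_j$. The positive columns have no $u$-torsion, so the first further nonzero differential would lower the rank. Hence $E_3=E_\infty$. We obtain isomorphisms, compatible with $\beta$,
\begin{equation}\label{E:Kj}
K_j/uK_j\cong\ker\Delta,\qquad u^iK_j/u^{i+1}K_j\cong H_\Delta\quad(i\geq 1),
\end{equation}
and $uK_j$ has no $u$-torsion.\\

\n{\bf Step 2: The map $\delta$ is injective.} Suppose that $\iota^*h_{j-1}=\pi^*h_j$ for $1\leq j\leq a$. Let $c$ be the restriction of $h_1$ to the fibre $Z_1$. It is also the restriction of a class on $Z$. It vanishes on $O_1$, and $\Delta c=0$ by (\ref{E:Kj}). Theorem \ref{T:restriction} gives $c=0$. So $h_1$ is divisible by $u$, and $\iota^*h_0=\pi^*h_1=0$.

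If $h_j$ is divisible by $u$, so is $\pi^*h_{j+1}=\iota^*h_j$. By Lemma \ref{L:power}, $h_{j+1}$ is then divisible by $u$ and $\iota^*h_j=0$. Inductively, $h_1,\dots,h_a$ are divisible by $u$, and $\iota^*h_j=0$ for all $j$; for $j=a$ the target of $\iota^*$ i zero. By Theorem \ref{T:telescope} every $h_j$ is $u$-torsion, and by Step 1 every $h_j$ vanishes. Therefore
\begin{equation}\label{E:coker}
H^{*+1}(Z/T,O/T)\cong\operatorname{coker}\delta .
\end{equation}

\n{\bf Step 3: The Bockstein.} We show that $\delta$ induces an isomorphism on $\bh$. By Theorem \ref{T:plane}, $\bh(H^*(Z,O))=0$. Filtering by powers of $u$ gives $\bh(K_0)=0$. Since $\delta$ is triangular, it remains to prove that $\pi^*:\bh(K_j)\to\bh(K_j')$ is an isomorphism for $j\geq 1$. By Theorem \ref{T:annulus}, $\bh(H_\Delta)=0$, while $E=\bh(H)$ is spanned by $\Z_{(p)}$-classes and is acyclic for $\Delta$.

The sequence of Lemma \ref{L:power} gives an exact couple $(\bh(K_j'),E)$ with differential $\pm\Delta$. By the remark in section 3, restriction to the fibre identifies $\bh(K_j')$ with $\Delta E$.

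On the other hand, (\ref{E:Kj}) and $\bh(H_\Delta)=0$ give
$$ \bh(K_j)\cong\bh(\ker\Delta)\cong\bh(\Delta H). $$
So the sequence $0\to\ker\Delta\to H\to\Delta H\to 0$ gives an exact couple $(\bh(K_j),E)$. Its differential is $\Delta$ and its map $i$ has degree $2$. Hence restriction to the fibre also identifies $\bh(K_j)$ with $\Delta E$.

As $\pi$ is the identity on fibres, $\pi^*$ is an isomorphism on $\bh$. By (\ref{E:coker}), $\bh(H^*(Z/T,O/T))=0$. The same then holds for the $\varphi$-invariant summand.\\

\n{\bf Step 4: Counting.} By Theorem \ref{T:annulus}, the spaces $\Delta H$, $H_\Delta$ and $H$ have series $b_m$, $\chi_m$ and $(1+\epsilon t)b_m+\chi_m$. Since $\varphi^*u=-u$, the series of $K_j'$ exceeds that of $K_j$ by
$$ \frac{(1+\epsilon t)b_m+\chi_m}{1-\epsilon t^2}-\Big(b_m+\frac{\chi_m}{1-\epsilon t^2}\Big)=\frac{\epsilon t(1+t)\,b_m}{1-\epsilon t^2}. $$
For the plane, Theorem \ref{T:plane} shows that $K_0$ has series $\chi_N/(1-\epsilon t^2)$. For the sphere, $\varphi$ acts trivially on $H^*(Z,O)$ because $SO(3)$ is connected. So the invariant part of $K_0$ has series $(1+t)(\rho_N+t^3\rho_{N-1})/(1-t^4)$, which is the coefficient of $\epsilon^0$ in $\chi_N/(1-\epsilon t^2)$. Now
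$$ t\,\frac{\epsilon t(1+t)(b_{N/p}+\dots+b_{N/p^a})-\chi_N}{1-\epsilon t^2}=(1+t)\tau_N . $$
By (\ref{E:coker}), the reduced mod $p$ series of $Q_n$ is $(1+t)(\tau_N^++\tau_N^-)$, and that of $X_n$ is $(1+t)\tau_N^+$. Each summand $\Z/p$ of $H_i$ contributes $t^i(1+t)$. This proves the first and fourth lines.\\

\n{\bf Step 5: The third line.} Let $Z=C_n(S^2)$ with $n=pm+1$, where $p$ may be $2$. Let $\widetilde Z\to Z$ be the $n$-sheeted covering formed by the pairs $(c,z)$ with $z\in c$. It fibres over $S^2$ with fibre $C_{n-1}(\C)$, so $\widetilde Z/G=C_{n-1}(\C)/T\simeq Q_{n-1}$. The fixed set of $\Z/p$ in $Z$ consists of two copies of $A_m$. The dimension count in Step 1 and the Smith inequality \cite{Br} give
$$ \dim H^*(\widetilde Z)\leq 2\dim H^*(C_{n-1}(\C))=2\dim H^*(A_m)\leq\dim H^*(Z). $$
As $p\nmid n$, the local system with stalks $\F_p[c]$ splits as $\F_p\oplus L$. The inequality forces $H^*(Z;L)=0$, and hence $H^*_G(Z;L)=0$.

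Let $\Gamma$ be the isotropy group of $c$. A Sylow $p$-subgroup of $\Gamma$ fixes a point of $c$, so it consists of rotations about one axis. It acts freely on the other points of $c$, because $n\equiv 1$ mod $p$. Thus $L_c$ is a projective $\F_p[\Gamma]$-module. The spectral sequence for $H^*_G(Z;L)$ given by the equivariant cells therefore reduces to the complex of invariants $L_c^\Gamma$. This complex is a complement to the cochains of $Z/G$ in those of $\widetilde Z/G$. So $Q_{n-1}\to X_n$ is a $\Z_{(p)}$-homology equivalence, and the third line follows from the first.\\

\n{\bf Step 6: The second and fifth lines.} Here all isotropy groups have order prime to $p$, so $H^*(Z/G)=H^*_G(Z)$. By Theorem \ref{T:plane} the Leray--Hirsch theorem applies to $G\to Z\to Z_{hG}$. It gives $H^*(Z)\cong H^*(Z/G)\otimes H^*(G)$, compatibly with $\beta$. The same theorem shows that $\bh(H^*(Z))$ has dimension $2$, and that $H^*(Z)$ has series $(1+t^d)(1+(1+t)\rho_n)$, since $r_w=0$ when $p\nmid w$. This finishes the proof. $\square$

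\section{The plane, the sphere and the annulus}

We begin by recalling F.~Cohen's description \cite{Co76} of the graded commutative ring $\bigoplus_nH_*(C_n(\C);\F_p)$, in which $n$ is called the weight. For earlier and related computations see \cite{Fu}, \cite{Va}.

\begin{enumerate}
\item There is a class $x$ of weight $1$ and degree $0$. There are classes $\lambda_i$ $(i\geq 0)$ and $\mu_i$ $(i\geq 1)$ of weight $2p^i$ and degrees $2p^i-1$ and $2p^i-2$. The monomials in which no $\lambda_i$ is repeated form a basis. For $p=2$ one takes $\mu_i=\lambda_{i-1}^2$.
\item The Bockstein is a derivation. It sends $\lambda_i$ to $\mu_i$ for $i\geq 1$, and it kills $x$, $\lambda_0$ and $\mu_i$.
\item For $p$ odd, the Browder bracket $[x,-]$ is a derivation. It sends $x$ to a nonzero multiple of $\lambda_0$, and it kills the other generators.
\item The ring embeds in $H_*(\Omega^2S^2;\F_p)$. The Hopf algebra $H_*(\Omega^2_0S^2;\F_p)\cong H_*(\Omega^2S^3;\F_p)$ is primitively generated.
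\end{enumerate}

Let $\mathcal R$ be the span of the basis monomials involving neither $x$ nor $\lambda_0$. Its series is $R(s,t)$, and it is $\beta$-acyclic in each positive weight. The homology of $C_n(S^2)$ is also known, see \cite{Sa}. We derive the form of it that we need.

\begin{theorem}\label{T:plane}
Let $Z$ be $C_n(\C)$ with $n\geq 2$, or $C_n(S^2)$ with $n\geq 3$, $p$ odd and $n\not\equiv 1$ mod $p$.
\begin{enumerate}
\item The series of $H^*(Z)$ is, respectively,
$$ 1+t+(1+t)(\rho_n+t\rho_{n-2})\quad\text{or}\quad 1+t^3+(1+t)(\rho_n+t^3\rho_{n-3}), $$
and the series of $\bh(H^*(Z))$ is $1+t^d$.
\item Some class in $H^d(Z;\Z_{(p)})$ pulls back under an orbit map $G\to Z$ to $n(n-1)$, respectively $n(n-2)$, times a generator.
\item If $p\mid N$ and $O$ is as in section 4, then $H^*(Z,O)$ is $\beta$-acyclic with series $(1+t)(\rho_N+t^d\rho_{N-1})$.
\end{enumerate}
\end{theorem}

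\n{\em Proof:} For the plane, 1 follows from Cohen's basis, and the class in 2 is the winding number of the discriminant.

In $C_n(S^2)$ the configurations containing $\infty$ form a copy of $C_{n-1}(\C)$ with trivial normal bundle of rank two. In the resulting long exact sequence, the boundary map
$$ H_q(C_{n-1}(\C))\longrightarrow H_{q+1}(C_n(\C)) $$
lets a new point circle the configuration, so it is $\pm[x,-]$. For $r\in\mathcal R$ it kills $x^k\lambda_0r$. It sends $x^kr$ to a unit times $kx^{k-1}\lambda_0r$, where $k\equiv n-1\not\equiv 0$ mod $p$. Its cokernel and kernel are therefore the parts of $\mathcal R$ of weight at most $n$ and at most $n-3$, the second contributing with a shift of degree $3$. This proves 1.

The space $U$ of binary forms of degree $n$ with distinct roots is a $\C^*$-bundle over $C_n(S^2)$. The discriminant has degree $2n-2$ on the fibres, so $H^*(U)\cong H^*(C_n(S^2))\otimes H^*(\C^*)$ over $\Z_{(p)}$. It thus suffices to find the class of 2 on $U$. The map $U\to\C^2-0$ taking $f$ to $\nabla f(e_1)$ restricts on an orbit of $SU(2)$ to $g\mapsto g^{\top}\,\nabla f(ge_1)$. Transposition has degree $-1$ and $\nabla f$ has degree $(n-1)^2$. So this map has degree $n(n-2)$. A similar computation for rational maps is made in \cite{BFN}.

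Finally, $O$ is $T/(\Z/N)$, or the quotient of $SO(3)$ by a dihedral group of order $2N$. It has the $\Z_{(p)}$-cohomology of $S^d$, and the class of 2 restricts to a generator. Hence 3 follows from 1. $\square$\\

We turn to the annulus, where we also need the operators $\Delta$ and $\varphi$. For $p=2$ we set $\epsilon=1$ and ignore $\varphi$. The cohomology groups of $A_m$ themselves were computed by Goryunov \cite{Go}.

\begin{theorem}\label{T:annulus}
Let $m\geq 1$, $H=H^*(A_m,P_m)$ and $H_\Delta=\ker\Delta/\Delta H$.
\begin{enumerate}
\item The series of $\Delta H$, $H_\Delta$ and $H$ are $b_m$, $\chi_m$ and $(1+\epsilon t)b_m+\chi_m$.
\item The dimension of $H$ is the value of $\chi_{pm}$ at $t=\epsilon=1$.
\item $\bh(H_\Delta)=0$, and $\bh(H)$ is spanned by $\Z_{(p)}$-classes and is acyclic for $\Delta$.
\end{enumerate}
\end{theorem}

\n{\em Proof:} The wedge of the one-point compactifications of the $A_m$ is a commutative monoid under union, with collisions sent to the base point. By Poincar\'e duality $\bigoplus_mH^*(A_m)$ becomes a graded commutative ring. All products below refer to this structure, and not to the cup product. Both $\Delta$ and $\beta$ are derivations, and $\varphi$ is an automorphism.

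The same construction for the ray $\R_+$ gives a ring $\A$ with one basis element $a_k$ in each degree $k$, of weight $k$, multiplied by counting shuffles with signs. Hence $\A=\Lambda[\xi]\otimes\Gamma[\gamma]$, where $\xi=a_1$ and the divided power $\gamma^{[j]}$ is $a_{2j}$. Putting $\gamma_i=\gamma^{[p^i]}$, we have over $\Z_{(p)}$
$$ \Gamma[\gamma]=\Z_{(p)}[\gamma_0,\gamma_1,\dots]/(\gamma_i^p-pc_i\gamma_{i+1}) $$
for certain units $c_i$.

As in \cite{Fu}, divide $A_m$ into cells $(k_0;k_1,\dots,k_q)$. Here $k_0\geq 0$ points lie on $\R_+$, and $k_1,\dots,k_q\geq 1$ points lie on $q$ further rays, in counterclockwise order. The cell has dimension $m+q$, so it is dual to a cochain of degree $m-q$. Its boundary merges cyclically adjacent rays. The cellular chains therefore form the normalized Hochschild complex of $\A$. Union induces the shuffle product, and rotation induces Connes' operator, see \cite[Ch.~7]{Lo}.

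The Hochschild complex of a flat complete intersection has a standard model. It has an exterior generator $dy$ for each variable $y$, and a divided power generator with boundary $df$ for each relation $f$, see \cite{Wo}, \cite{GG}. The Hochschild complex of $\Lambda[\xi]$ is $\Lambda[\xi]\otimes\Gamma[\sigma]$ with zero differential. So our complex is equivalent to
\begin{equation}\label{E:model}
\A\otimes\Gamma[\sigma]\otimes\bigotimes_{i\geq 0}\Lambda[d\gamma_i]\otimes\Gamma[\eta_i],
\end{equation}
with differential $\eta_i^{[j]}\mapsto p\,e_i\,\eta_i^{[j-1]}$, where $e_i=\gamma_i^{p-1}d\gamma_i-c_i\,d\gamma_{i+1}$. Mod $p$ the differential vanishes, and $\beta\eta_i^{[j]}=e_i\eta_i^{[j-1]}$. The generators are as follows.
$$
\begin{array}{l|ccccc}
 & \xi&\sigma&\gamma_i&d\gamma_i&\eta_i\\ \hline
\text{weight}&1&1&2p^i&2p^i&2p^{i+1}\\
\text{cohomological degree}&1&0&2p^i&2p^i-1&2p^{i+1}-2\\
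\text{eigenvalue of }\varphi&-&+&-&+&+
\end{array}
$$

Mod $p$ the ring $\A$ is the tensor product of $\Lambda[\xi]$ and the rings $\F_p[\gamma_i]/(\gamma_i^p)$, and (\ref{E:model}) is the tensor product of their standard models. It thus has one grading for each factor, and $\Delta$ and $\varphi$ preserve these gradings. Within one factor, each piece of given weight and degree has dimension at most one. We get
$$ \Delta\xi=\sigma,\qquad\Delta\gamma_i=d\gamma_i,\qquad \Delta\sigma^{[k]}=\Delta d\gamma_i=\Delta\eta_i^{[j]}=0, $$
where the vanishing is forced by the gradings.

To check the last row of the table, note that $\varphi$ reverses $\R_+$, so it multiplies $a_k$ by $(-1)^{k(k+1)/2}$. The classes $\sigma^{[k]}$, $d\gamma_i$ and $\eta_i^{[j]}$ are eigenvectors. They have nonzero image under the map to $\operatorname{Tor}^{\A/p}(\F_p,\F_p)$, which is restriction to the configurations missing $\R_+$. On the slit plane $\varphi$ is isotopic to the identity, so their eigenvalue is $+1$.

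The restriction $H^*(A_m)\to H^*(P_m)$ takes $\sigma^{[m]}$ and $\xi\sigma^{[m-1]}$ to a basis, and kills the other monomials. So $H$ is spanned by those other monomials.

We can now prove 1. The table shows that $\bigoplus_m H^*(A_m)$ has series
$$ \frac{(1+\epsilon st)(1+s^2t)}{(1-s)(1-\epsilon s^2t^2)}\,R(s,t)=\Big(1+(1+\epsilon t)\sum_{k\geq 1}s^k\sum_{i=0}^{k-1}\epsilon^{\lfloor i/2\rfloor}t^i\Big)R(s,t). $$
By the K\"unneth formula its $\Delta$-homology is
\begin{equation}\label{E:HD}
\langle\,1,\ \sigma^{[k]},\ \xi\sigma^{[k-1]}\ :\ p\mid k,\ k>0\,\rangle\otimes\bigotimes_{i\geq 0}\Lambda[\gamma_i^{p-1}d\gamma_i]\otimes\Gamma[\eta_i],
\end{equation}
with series $(1+\epsilon s^pt)R(s,t)/(1-s^p)$. Removing the classes detected on $P_m$ leaves $\chi_m$ in weight $m$. The operator $\Delta$ lowers the degree by one and anticommutes with $\varphi$. Hence the series of $H$ is $\chi_m$ plus $1+\epsilon t$ times the series of $\Delta H$. Solving for the latter gives (\ref{E:b}).

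For 2, the product formula for $R$ gives $\sum_w r_{pw}(1)s^w=\frac{1+s^2}{1-s^2}R(s,1)$. For $m\geq 1$, the value of $2+\chi_{pm}$ at $t=\epsilon=1$ is therefore the coefficient of $s^m$ in
$$ \frac{1+s}{1-s}\sum_w r_{pw}(1)s^w=\frac{1+s^2}{(1-s)^2}\,R(s,1), $$
which is $\dim H^*(A_m)=2+\dim H$.

For 3, the product of $d\gamma_{i+1}$ with a $\Delta$-cycle is a $\Delta$-boundary. So on (\ref{E:HD}) the Bockstein sends $\eta_i^{[j]}$ to $\gamma_i^{p-1}d\gamma_i\,\eta_i^{[j-1]}$. Only the first tensor factor survives, and so $\bh(H_\Delta)=0$.

Next, use the $e_i$ in place of the $d\gamma_{i+1}$ as exterior generators in (\ref{E:model}). This shows that the $\Z_{(p)}$-cohomology modulo torsion is
$$ (\Lambda[\xi]\otimes\Gamma[\sigma])\otimes(\Gamma[\gamma]\otimes\Lambda[d\gamma_0]), $$
and that its reduction mod $p$ is the Bockstein homology. The formula $\Delta\gamma^{[j]}=\gamma^{[j-1]}d\gamma_0$ holds rationally, hence also modulo torsion. So the second factor is $\Delta$-acyclic in positive weights, and $\bh(H)$ is $\Delta$-acyclic. $\square$\\

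It remains to show that very few classes of the fixed set extend to the whole configuration space.

\begin{theorem}\label{T:restriction}
Let $Z$ be $C_n(\C)$ or $C_n(S^2)$, and let $\iota:A_m\to Z$ be the inclusion of a component of the fixed set of $\Z/p$, with $m\geq 1$. Suppose that $c\in H^k(A_m)$ lies in the image of $\iota^*$, satisfies $\Delta c=0$, and vanishes on $P_m$. Then $c=0$.
\end{theorem}

\n{\em Proof:} For $y\in H_*(C_{m-l}(\C);\F_p)$, define $z^ly\in H_*(A_m;\F_p)$ as follows. Let $l$ points move independently on $l$ circles centred at $0$, and place $y$ in a small disc which lies outside these circles and misses $\R_+$. Filter $A_m$ by the open sets $U_l$ of configurations with at most $l$ points on $\R_+$. By the Thom isomorphism $H_*(U_l,U_{l-1})\cong H_{*-l}(C_{m-l}(\C))$, and $z^ly$ maps to $\pm y$. Hence the classes $z^ly$ span the homology of $A_m$.

The map $\iota$ takes $p$-th roots, so it replaces the small disc by $p$ disjoint discs. Apart from a possible stationary point at $\infty$, the class $\iota_*(z^ly)$ is thus a product in $\bigoplus_n H_*(C_n(\C))$ having $[p]_*y$ as a factor. Here $[p]$ denotes the $p$-th power map of the $H$-space $\coprod_n C_n(\C)$.

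On a commutative, primitively generated Hopf algebra over $\F_p$, the map $[p]_*$ is multiplicative and kills the primitives. So it vanishes in positive degrees. By item 4 above, $[p]_*y=0$ whenever $y$ has positive degree. Therefore $c$ vanishes on all $z^ly$ with $y$ of positive degree. If $k>m$ we are done.

For $k\leq m$, the class $a_k\sigma^{[m-k]}$ is dual to the locus where $k$ points lie on $\R_+$. It takes the value $\pm1$ on $z^kx^{m-k}$, and it vanishes on $z^ly$ for $l<k$. So $c$ is a multiple of $a_k\sigma^{[m-k]}$. If $k\leq 1$, this class is nonzero on $P_m$. If $k\geq 2$, then $a_k$ is a unit times a monomial containing some $\gamma_i$ with exponent between $1$ and $p-1$, and so $\Delta(a_k\sigma^{[m-k]})\neq 0$. In both cases $c=0$. $\square$

\section{Some explicit groups}

We first read off the low degrees. Let $p$ be odd and let $p$ divide $N$. Write $\nu_k(N)$ for the number of $j\geq 1$ such that $N/p^j$ is an integer at least $k$. Every $\rho_m$ is divisible by $t^{2p-2}$, so (\ref{E:b}) and (\ref{E:tau}) give
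\begin{equation}\label{E:low}
\tau_N\equiv\epsilon\,\nu_2(N)\,t^3+\nu_3(N)\,t^4\pmod{t^5}.
\end{equation}
Since $b_1=0$ and $b_2=t$, they also give
\begin{equation}\label{E:small}
\tau_p=0,\qquad\tau_{2p}=\epsilon t^3\big(1+\epsilon t^2+\dots+(\epsilon t^2)^{p-3}\big).
\end{equation}

\begin{corollary}
Let $g\geq 2$ and let $p$ be an odd prime.
\begin{enumerate}
\item The homology of $\Hy_g$ has $p$-torsion if and only if $p\leq g+1$ and $(p,g)\neq(3,2),(3,3)$.
\item Suppose that $p$ divides $N\in\{2g,2g+1,2g+2\}$. Then the $p$-primary part of $H_4(\Hy_g;\Z)$ is $(\Z/p)^{\nu_3(N)}$. That of $H_3(\Hy_g;\Z)$ is $(\Z/p)^{\nu_2(N)}$ if $N=2g+1$, and zero otherwise. There is no other odd torsion in degrees at most $4$.
\item The space $\Hy_g$ is $\Z[1/2]$-acyclic if and only if $g\leq 3$. For $g\geq 4$ the group $H_4(\Hy_g;\Z)$ contains $\Z/3$.
\end{enumerate}
\end{corollary}

\n{\em Proof:} Apply Theorem \ref{T:main} with $n=2g+2$, using (\ref{E:low}), (\ref{E:small}) and the fact that $\rho_n\neq 0$ exactly when $n\geq 2p$. The prime $3$ always divides one of the three values of $N$, and that value is at least $9$ exactly when $g\geq 4$. A prime dividing none of them is at least $5$, so it contributes nothing below degree $8$. $\square$\\

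\n{\bf Example:} For $p=3$ and $N=9$ we have $b_3=t+\epsilon t^2$ and $\rho_8=\rho_9=t^4$, so
$$ \tau_9=\frac{\epsilon t^2(t+\epsilon t^2-t^4)-t^5}{1-\epsilon t^2}=\epsilon t^3+t^4. $$
In the same way $\tau_{12}=\epsilon t^3+t^4+t^5+\epsilon t^7$. For $p=2$ and $\epsilon=1$ one finds
$$ \tau_2=\tau_4=\tau_6=0,\qquad\tau_8=t^3+t^5,\qquad\tau_{10}=t^4+t^5+t^6. $$

These values give the following table of reduced homology groups. A blank entry, or a degree not shown, means that the group is zero. The coefficients are $\Z$, except in the last three rows, where they are $\Z[1/2]$.

$$
\begin{array}{c|ccccccc}
 &H_3&H_4&H_5&H_6&H_7&H_8&H_9\\ \hline
Q_6,\ Q_7&\Z/3&&&&&&\\
Q_8&\Z/2&\Z/3&\Z/2&&&&\\
Q_9&\Z/6&\Z/3&\Z/2&&&&\\
Q_{10}&\Z/15&\Z/6&\Z/10&\Z/2&\Z/5&&\\ \hline
X_7&\Z/3&&&&&&\\
X_9&\Z/2&\Z/3&\Z/2&&&&\\
X_{11}&\Z/5&\Z/6&\Z/10&\Z/2&\Z/5&&\\ \hline
\Hy_4&\Z/3&\Z/3&\Z/5&&&&\\
\Hy_5&&\Z/3&\Z/15&&&&\\
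\Hy_6&&\Z/3&\Z/21&&&\Z/5&\Z/7
\end{array}
$$

\n{\bf Remark:} The formulas show that $Q_n$ is acyclic for $n\leq 5$ and that $Q_6$ is not, in agreement with \cite{Ro}. They also show that $Q_n$ has $3$-torsion for every $n\geq 6$. So the contractible spaces found by Rossi are the only ones in this family.

\end{document}
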